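\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The missing length of a near-omniversal Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin square of order $n$ is \emph{omniversal} if every integer from $\lceil n/2\rceil$ to $n$ is the length of one of its maximal partial transversals, and \emph{near-omniversal} if exactly one of these lengths is missing. Evans, Mammoliti and Wanless found the orders of omniversal squares and constructed near-omniversal squares for $n\equiv2\pmod4$. They asked about the other orders, and about which length can be the missing one.

We show that a near-omniversal square of order $n$ exists if and only if $n\notin\{1,4\}$. For large $n$, we prove that a Latin square is omniversal as soon as it achieves the three lengths $\lceil n/2\rceil$, $\lceil n/2\rceil+1$ and $n$. We also determine every possible missing length $\mu<n$ for large $n$: the value $\lceil n/2\rceil$ always occurs, the value $\lceil n/2\rceil+1$ occurs exactly when $n\equiv0,1\pmod4$, and no other value occurs.
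\end{abstract}

\section{Introduction}

We regard a Latin square of order $n$ as a set of $n^2$ \emph{triples} (row, column, symbol), and we call its rows, columns and symbols \emph{vertices}. A \emph{partial transversal}, or \emph{matching}, is a set of disjoint triples. Its \emph{length} is its number of triples, and it is a \emph{transversal} if its length is $n$. A square \emph{achieves} $\ell$ if it has a partial transversal of length $\ell$ that is maximal under inclusion. This requires $\lceil n/2\rceil\le\ell\le n$. The square is \emph{omniversal} if it achieves every length in this range. It is \emph{near-omniversal} if it achieves all but one, which we call its \emph{missing length}.

The following is due to Evans~\cite{Eva} for odd orders and to Evans, Mammoliti and Wanless~\cite{EMW} for even orders.

\begin{thm}\label{t:known}
The orders of omniversal Latin squares are the positive integers $n\not\equiv2\pmod4$ other than $3$ and $4$. If $n\equiv2\pmod4$, then no square of order $n$ achieves both $n/2$ and $n$, and for $n\ge6$ there is a near-omniversal square with missing length $n/2$.
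\end{thm}

The squares in~\cite{Eva} also include near-omniversal ones of each order $n\equiv3\pmod4$. The concluding section of~\cite{EMW} raises two problems: to find all orders of near-omniversal squares, and to find the possible missing lengths for each order. We settle the first.

\begin{thm}\label{t:exist}
There is a near-omniversal Latin square of order $n$ if and only if $n\notin\{1,4\}$.
\end{thm}

For the second problem, no restriction was known when $n$ is odd. When $4\mid n$, it is shown in~\cite{EMW} that a square achieving $n/2$ also achieves $n/2+2,n/2+4,\dots$ as far as $3n/4$. We extend this to the whole range below $n$, to all large orders and to linearly many starting lengths.

\begin{thm}\label{t:step}
There is a constant $c>0$ such that the following holds for all large $n$. If a Latin square of order $n$ achieves a length $\ell\le(\frac12+c)n$, then it achieves every length $\ell'\equiv\ell\pmod2$ with $\ell\le\ell'<n$. In particular, a Latin square of order $n$ is omniversal if and only if it achieves $\lceil n/2\rceil$, $\lceil n/2\rceil+1$ and $n$.
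\end{thm}

This leaves three candidates for the missing length. Our last theorem shows that each occurs infinitely often. It solves the second problem for all large squares that have a transversal.

\begin{thm}\label{t:mu}
Let $n$ be sufficiently large and let $\mu<n$. There is a near-omniversal Latin square of order $n$ with missing length $\mu$ if and only if
\begin{itemize}
\item[(i)] $\mu=\lceil n/2\rceil$, or
\item[(ii)] $\mu=\lceil n/2\rceil+1$ and $n\equiv0$ or $1\pmod4$.
\end{itemize}
If $n\equiv2\pmod4$, there is also one with missing length $n$.
\end{thm}

We do not decide whether the missing length can be $n$ for large $n\not\equiv2\pmod4$. For odd $n$, an example would disprove Ryser's conjecture that every Latin square of odd order has a transversal.

Theorem~\ref{t:step} produces partial transversals of length $n-1$ in squares with no given algebraic structure. Montgomery~\cite{Mon} proved that every large Latin square has a partial transversal of that length, but we also need to control which vertices are left uncovered. We borrow two of his ideas: switchers between triples with a common vertex, and an addition structure that merges leftover vertices. We implement them differently, using a counting method of Janzer~\cite{Jan}.

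The paper is arranged as follows. Section~\ref{s:exist} proves Theorem~\ref{t:exist}. Section~\ref{s:abs} develops the absorption tools, and Section~\ref{s:step} deduces Theorem~\ref{t:step}. Section~\ref{s:three} excludes $\mu=\lceil n/2\rceil+1$ for $n\equiv3\pmod4$, and Section~\ref{s:constr} completes the proof of Theorem~\ref{t:mu}.

\section{Existence of near-omniversal Latin squares}\label{s:exist}

An \emph{empty box of size $k$} consists of $k$ rows, $k$ columns and $k$ symbols that together contain no triple. A partial transversal is maximal exactly when its uncovered vertices form an empty box. Given such a box, call a triple \emph{lone} if just one of its vertices is in the box. Each vertex of the box is in exactly $n-2k$ lone triples.

\begin{lem}\label{l:kneser}
Let $X,Y,Z$ be subsets of a finite abelian group $G$, each of size greater than $2|G|/5$. If $X+Y$ is disjoint from $Z$, then $X,Y,Z$ each lie in a coset of one subgroup of index $2$.
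\end{lem}

\begin{proof}
The stabiliser $H$ of $X+Y$ has some index $d\ge2$. Kneser's theorem~\cite{Kne} states that $|X+Y|\ge|X+H|+|Y+H|-|H|$. Hence the numbers of cosets met by $X,Y,Z$ add up to at most $d+1$. For $d\ge3$ we have $\lfloor(d+1)/3\rfloor\le2d/5$, so $d=2$.
\end{proof}

We also use a theorem of M.~Hall~\cite{Hall}: any list of $K$ elements of $\Z_K$ with sum $0$ is, in some order, the list of differences $\pi(y)-y$ of a permutation $\pi$ of $\Z_K$.

Our construction is related to the squares built from two cyclic groups in~\cite{Eva}. Let $K=k+t$, and let $0\in J\subseteq\Z_K$, where $J$ and $2J=\{2j:j\in J\}$ both have size $t$. Let $B$ be a Latin square of order $k$ with rows $r_d$ ($d\notin J$), columns $c_d$ ($d\notin2J$) and symbols $s_d$ ($d\notin J$). These vertices are \emph{inner}. Add $K$ \emph{outer} rows, columns and symbols, each indexed by $\Z_K$. The Latin square $L(K,J,B)$, of order $2k+t$, consists of $B$, the set
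\[
E=\{(i,i+j,i+2j):i\in\Z_K,\ j\in J\},
\]
and all triples $(r_d,i,i+d)$, $(i,c_d,i+d)$ and $(i,i+d,s_d)$. No triple has exactly two inner vertices. Hence a partial transversal is maximal if it covers all inner rows, outer columns and outer symbols.

\begin{thm}\label{t:min}
Suppose that $n\ge9$ and $n\equiv0,1\pmod4$, or that $n\ge31$ and $n\equiv3\pmod4$. Then there is a near-omniversal Latin square of order $n$ with missing length $\lceil n/2\rceil$.
\end{thm}

\begin{proof}
Put $k=\lfloor n/2\rfloor-1$ and $K=\lceil n/2\rceil+1$, so that $t\in\{2,3\}$. Take
\[
J=\{0,1\},\qquad J=\{0,1,K/2-1\},\qquad J=\{0,1,-1\}
\]
for $n\equiv0,1,3\pmod4$ respectively. If $k=3$, let $B$ be the table of $\Z_3$. Otherwise Theorem~\ref{t:known} lets us choose $B$ to achieve every length greater than $k/2$.

We first show that $L(K,J,B)$ achieves $K+x$ for $0\le x\le k$. If $B$ achieves $x$, it suffices to add the triples $(i,i,i)$.

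For $x=0$ we construct a partial transversal $T$ consisting of $t$ triples of $E$ and one triple $(r_d,y,y+d)$ for each $d\notin J$. When $K$ is odd, use column $-2d$ with symbol $-d$ for each $d\in\Z_K$. The outer rows used are the distinct elements $-3j$ with $j\in J$. When $K$ is even, apply Hall's theorem to three zeros and the elements outside $J$.

Next let $k\ge5$ and $x=2b+e\le k/2$, where $e\in\{0,1\}$. Delete from $T$ any $b$ triples with inner rows and $e$ triples of $E$. Cover each freed column and symbol by a triple with an outer row and one inner vertex. Each time there are $k$ candidates, of which at most $(t-e)+3(b+e)-2\le(3x+3)/2<k$ meet triples already present. Then cover each freed inner row by a triple of $B$. Here at most $2(x-1)<k$ candidates are blocked. The result is maximal and has length $K+x$.

For $k=3$ take
\[
T=\{(2,2,2),(4,4,4),(5,5,5),(r_3,0,3),(r_4,3,1),(r_5,1,0)\}.
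\]
Replacing $(5,5,5)$ by $(1,5,s_4),(0,c_5,5)$ gives $x=1$. Then replacing $(4,4,4)$ by $(5,4,s_5),(3,c_1,4)$ gives $x=2$.

It remains to show that there is no empty box of size $k+1$. Suppose there is one. Let it have $a,b,c$ inner rows, columns and symbols, and let $X,Y,Z$ be its sets of outer rows, columns and symbols. Counting the lone triples of $B$ in an inner row of the box gives
\begin{equation}\label{e:abc}
k-(t-2)\le b+c\le k\qquad\text{if }a>0,
\end{equation}
and similarly with the coordinates permuted.

Suppose that $a=b=c=0$. The $3(t-1)$ outer vertices omitted from the box meet all $tK$ triples of $E$. This forces $t=3$ and $K=6$, with no two omitted vertices in a common triple. Both omitted rows then differ in parity from an omitted symbol, so they are $i$ and $i+2$ for some $i$. These rows meet five columns in $E$, leaving no room for two omitted columns.

Suppose that some, but not all, of $a,b,c$ vanish. By \eqref{e:abc}, one vanishes and the others are at least $k-1$; say $a=0$. The box has an outer column, and this column meets each inner symbol of the box in an omitted outer row. So $c\le2$, and likewise $b\le2$. Thus $k=3$ and $b=c=2$, and the two outer columns and two inner symbols of the box lie in a $2\times2$ subsquare. The subscripts of these inner symbols must then differ by $3$. No two elements of $\{3,4,5\}$ do so. The same is true of $\{1,3,5\}$, which deals with the other choices of coordinate.

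Hence $a,b,c>0$. If $t=2$, then \eqref{e:abc} gives $a=b=c=k/2$, but $k$ is odd. If $n\equiv3\pmod4$, then $k$ is even and $\max\{a,b,c\}=k/2$; say $a=k/2$. The set $D$ of subscripts of the inner rows of the box satisfies $(D+Y)\cap Z=\varnothing$. All three sets have size at least $k/2>2K/5$, and $K$ is odd. This contradicts Lemma~\ref{l:kneser}.

Finally let $K=2g$ and $k=2g-3$. Two of $a,b,c$ equal $g-2$, and the third is $g-2$ or $g-1$. If $b=c=g-2$, then $|Y|=|Z|=g$, and $Y+d$ is the complement of $Z$ for each $r_d$ in the box. So $Y$ and $Z$ have a common stabiliser $H$ whose order divides $g$ and is at least $a$. The corresponding statements hold with the coordinates permuted.

If $|H|=g$, then each of $X,Y,Z$ lies in a parity class, and together they miss at most one element of these classes. If $X$ and $Z$ have opposite parities, then $d$ is even for every $c_d$ in the box, which gives the contradiction $b\le g-3$. If they have the same parity, then the box contains a triple $(i,i+j,i+2j)$ with $j\in\{0,1\}$.

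Otherwise $|H|\le g/2$, so $g\in\{3,4\}$ and $a=b=c=g-2$. Each of $X,Y,Z$ is now a translate of the complement of each of the others. If $g=4$, then $H=\{0,4\}$ and $J=\{0,1,3\}$, so the inner rows of the box are $r_2$ and $r_6$. As $Y+2$ is the complement of $Y$, we get $Y=Z$. Likewise $X=Y$, so the box contains a triple $(i,i,i)$. If $g=3$, then $H$ is trivial and the complement of $X$ is a translate of $X$. That translate must be $X+3$, so $X$ is an interval, say $\{-1,0,1\}$. Then $Y=X+e$ and $Z=Y+e'$ with $e,e'\in\{0,1,2\}$. The box contains $(0,j,2j)$ for $j=\lfloor(e+e')/2\rfloor$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
The square of order $1$ is omniversal. By~\cite{EMW}, there is no near-omniversal square of order $4$, and there are examples of orders $5$, $8$ and every $n\equiv2\pmod4$. Orders $n\equiv3\pmod4$ are covered by~\cite{Eva}, and all others by Theorem~\ref{t:min}.
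\end{proof}

\section{Switchers and absorbers}\label{s:abs}

A \emph{partial square} has three \emph{parts} $V_1,V_2,V_3$ of rows, columns and symbols, and a set of triples in which any two vertices occur together at most once. Subscripts of parts are read modulo $3$. A set of vertices is \emph{balanced} if it meets the parts equally, and \emph{matchable} if it is the union of a matching. A partial square is \emph{$(n,\delta)$-dense} if each part has at most $n$ vertices and each vertex is in at least $(1-\delta)n$ triples.

Fix $\gamma=10^{-6}$, $\beta=\gamma/20$ and a sufficiently small absolute constant $\delta_0>0$. From now on all orders are sufficiently large. The first lemma is a version of Janzer's argument~\cite{Jan} for multigraphs.

\begin{lem}\label{l:walk}
Consider a loopless multigraph with at most $n$ vertices, maximum degree at most $\Delta$ and average degree at least $d$. Let ``clashes with'' be a relation on its edges, not necessarily symmetric. Suppose that for each edge $g$ and vertex $u$, at most $\sigma$ edges at $u$ clash with $g$. If $l\ge2$ and $d^2>16l^3\sigma\Delta n^{1/l}$, then there is a closed walk of length $2l$ in which no edge clashes with the edge in any other position.
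\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix and $h_j=\operatorname{tr}A^{2j}$. Then $h_l\ge d^{2l}$, and H\"older's inequality gives $h_{l-1}\le n^{1/l}h_l^{1-1/l}\le n^{1/l}h_l/d^2$.

A closed walk with a clash can be rotated or reflected so that its first edge clashes with an edge in its second half. So there are at most $4l\Sigma$ such walks, where $\Sigma=\sum A^{l-1}(u',v)$. The sum is over all walks of length $l$, from any $u$ to any $v$, and all edges $uu'$ that clash with an edge of the walk. By Cauchy--Schwarz,
\[
\Sigma^2\le\Big(\sum A^l(u,v)\Big)\Big(\sum\frac{A^{l-1}(u',v)^2}{A^l(u,v)}\Big)\le(l\sigma h_l)(\Delta h_{l-1}).
\]
Hence $4l\Sigma<h_l$.
\end{proof}

Let $e,f$ be triples, possibly equal, through a vertex $c$. An \emph{$(e,f)$-switcher} at $c$ is a set $S$, disjoint from $e\cup f$, such that $S\cup(e\setminus\{c\})$ and $S\cup(f\setminus\{c\})$ are both matchable. Put $\kappa=200/\gamma$. A partial square is \emph{robust} if, for all such $c,e,f$ and every set of at most $n^{1-\gamma}$ vertices, some switcher of size at most $3\kappa$ avoids that set.

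\begin{lem}\label{l:core}
If $\delta\le\delta_0/2$, then every $(n,\delta)$-dense partial square contains a robust $(n,\delta+n^{-\beta})$-dense partial square.
\end{lem}

\begin{proof}
Put $\eta=n^{-\beta}$. Call an ordered pair $(e,f)$ of distinct intersecting triples \emph{weak} if some set of at most $2n^{1-\gamma}$ vertices, its \emph{blocker}, meets every $(e,f)$-switcher of size at most $\kappa$ in the current partial square. Apply the following rules for as long as possible, giving priority to the first.
\begin{itemize}
\item[(1)] Delete a vertex that is in fewer than $(1-\delta-\eta)n$ triples.
\item[(2)] Delete a triple $e$ that is in at least $n/4$ weak pairs $(e,f)$ at one of its vertices. Record these pairs and their blockers.
\end{itemize}
While rule (2) has been used at most $\eta^3n^2$ times, fewer than $\eta n/2$ vertices have been deleted. Otherwise each of the first $\lceil\eta n/2\rceil$ deleted vertices would have lost at least $\eta n/2$ triples to rule (2), which is too many.

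Suppose the process stops within this time, and let $e,f$ be remaining triples through $c$. There are at least $n/3$ other triples $h$ through $c$ for which neither $(e,h)$ nor $(f,h)$ is weak. We can therefore choose $h\setminus\{c\}$, an $(e,h)$-switcher and an $(f,h)$-switcher to be disjoint and to avoid $e$, $f$ and any given $n^{1-\gamma}$ vertices. Their union is an $(e,f)$-switcher, as required.

Suppose instead that rule (2) is used more than $\eta^3n^2$ times. By symmetry, at least $\eta^3n^3/12$ recorded pairs have the form $e=(x,y,c)$, $f=(x',y',c)$. A \emph{link} $g$ consists of such a pair, with blocker $F(g)$, and four triples
\[
(b,y,t),\quad(b,y',z),\quad(x,a,z),\quad(x',a,t')
\]
that were present when the pair was recorded, where $a,b,z,t,t'\notin e\cup f\cup F(g)$. Each of $b,z,a,t'$ is an injective function of $t$, so each pair gives at least $n/2$ links. We have $t\ne t'$, since otherwise $\{a,b,z,t\}$ would be a switcher avoiding the blocker. Put $Q(g)=e\cup f\cup\{a,b,z\}$ and $V(g)=Q(g)\cup\{t,t'\}$. Both $Q(g)\cup\{t\}$ and $Q(g)\cup\{t'\}$ are matchable, using these six triples.

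Regard $g$ as an edge $tt'$ of a multigraph on the symbols. Its maximum degree is at most $2n^3$. For a symbol $u$ and a vertex $v$, only $O(n^2)$ links at $u$ have $v\in Q(g)$. Indeed, if $u=t$, then prescribing $b$ determines $y$, and prescribing $a$ or $z$ determines $f$ from $e$. The case $u=t'$ is symmetric.

At most $2n^{1-\gamma/2}$ vertices lie in the blockers of more than $n^{3-\gamma/2}$ of our pairs. Discard the $O(n^{4-\gamma/2})$ links for which $V(g)$ contains such a vertex. The average degree is still at least $\eta^3n^3/25$. Say that $g'$ clashes with $g$ if $Q(g')\cup F(g')$ meets $V(g)$. Lemma~\ref{l:walk} applies with $\sigma=O(n^{3-\gamma/2})$ and $l=10/\gamma$, since $6\beta+1/l<\gamma/2$.

Every link clashes with itself, so the resulting walk has distinct edges. Let $g$ be the one whose pair was recorded first, with notation as above. The other edges contain a path from $t$ to $t'$, and all their triples were present when that pair was recorded. Let $W$ consist of the interior symbols of the path and the sets $Q(g')$ for its edges $g'$. Then $W\cup\{t\}$ and $W\cup\{t'\}$ are matchable. So $W\cup\{a,b,z,t,t'\}$ is an $(e,f)$-switcher of size at most $20l=\kappa$ that avoids $F(g)$, a contradiction.
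\end{proof}

For the next three results, let $H_0\subseteq H$ be $(n,\delta_0)$-dense partial squares, with $H_0$ robust. Identify a set of vertices with its formal sum. For an integer combination $\xi$ of vertices, let $\|\xi\|$ be the least number of terms in an expression of $\xi$ as a signed sum of triples of $H_0$, or $\infty$ if there is none.

\begin{lem}\label{l:realise}
Let $\tau$ be a balanced set of three vertices with $\|\tau\|\le n^{1/2}$. Given any $\frac34n^{1-\gamma}$ vertices, there is a set $A_\tau$ of size $O(\|\tau\|)$, avoiding them and $\tau$, such that $A_\tau$ and $A_\tau\cup\tau$ are matchable in $H_0$.
\end{lem}

\begin{proof}
Write $\tau=\sum M^+-\sum M^-$, where the lists $M^+$ and $M^-$ have $\|\tau\|$ triples in all. Pair each occurrence of a vertex in $M^-$ with an occurrence of the same vertex in $M^+$. This leaves one occurrence of each vertex of $\tau$ unpaired.

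Treat the pairs in turn. If a pair consists of occurrences of $c$ in $e\in M^+$ and $f\in M^-$, choose an $(e,f)$-switcher $S$ on unused vertices. Replace $e$ and $f$ by matchings with unions $S\cup(e\setminus\{c\})$ and $S\cup(f\setminus\{c\})$. This removes the pair, keeps all other occurrences, and puts each vertex of $S$ once in each list. At the end, let $A_\tau$ be the union of the switchers.
\end{proof}

We next describe how to turn six uncovered vertices into three. Fix a triple $(c_1,c_2,c_3)$ of $H_0$. If $v\in V_i$ is in a triple of $H_0$ with $c_{i+2}$, let $\pi(v)\in V_{i+1}$ be its third vertex. Call $\{v,\pi(v)\}$ a \emph{unit of type $i$}.

To \emph{split} $u\in V_i$, choose a triple $\{u,a,b\}$ of $H$ with $a\in V_{i+1}$, and put $u'=\pi(b)\in V_i$ and $u''=\pi(a)\in V_{i-1}$. For $a\in V_i$ and $b\in V_{i+1}$ in a triple $\{a,b,w\}$ of $H$, put $a*b=\pi(w)\in V_i$. A \emph{merger} for six \emph{inputs} $u_i,v_i\in V_i\setminus\{c_i\}$ splits all six and then forms
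\[
p_i=u_i'*v_{i+1}',\qquad q_i=v_{i+1}''*u_{i+2}'',\qquad w_i=q_i*p_{i+1}\qquad(i=1,2,3).
\]
It uses seven units of each type. We require their $42$ vertices to be distinct from each other and from the inputs. Its $15$ triples then form a matching that covers the inputs and the units, except for the \emph{outputs} $w_1,w_2,w_3$.

\begin{lem}\label{l:merge}
Let $X\subseteq V_1$ and $Y\subseteq V_2$ have size at least $n/4$, and let $\Phi$ be a set of at most $\delta_0n$ vertices. Any six inputs have a merger whose units avoid $\Phi$, with $w_1\in X$ and $w_2\in Y$. We may also require that $H$ has a triple $(w_1,w_2,z)$ with $z\notin\Phi$, where $z$ is either $w_3$ or outside the merger.
\end{lem}

\begin{proof}
Choose the six splits independently and uniformly. Each of the $42$ vertices, where defined, is an injective function of each split on which it depends, when the other splits are fixed. So it takes any given value with probability at most $2/n$. The two arguments of each $*$ depend on disjoint sets of splits. Hence, with probability $1-O(\delta_0)$, all $42$ vertices are defined and avoid $\Phi$ and the inputs.

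Two vertices that depend on different sets of splits coincide with probability $O(1/n)$. Two that depend on the same set lie in different parts, except for $b$ and $\pi(a)$ in the split of some $u\in V_i$. These differ because $u\ne c_i$.

Among the splits of $u_1$ and $u_2$, the vertex $w_1$ depends only on the second and $w_2$ only on the first. Thus $(w_1,w_2)$ takes any given value with probability at most $((1-\delta_0)n)^{-2}$. So with probability at least $\frac1{16}-O(\delta_0)$, it lies in $X\times Y$ and $z$ exists and avoids $\Phi$ and the inputs. Finally, $z$ is an injective function of each of these two splits, and $w_3$ is the only symbol of the merger that depends on both. Hence $z$ equals any other symbol of the merger with probability $O(1/n)$.
\end{proof}

Put $s=\lceil n^{0.999}\rceil$ and $R=n^{10\gamma}$.

\begin{thm}\label{t:abs}
Let $X,Y$ be as in Lemma~\ref{l:merge}, and let $F$ be a set of at most $\frac12n^{1-\gamma}$ vertices. There are disjoint balanced sets $A,A'\subseteq V(H_0)\setminus F$, of total size at most $n^{1-2\gamma}$, with the following properties.
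\begin{itemize}
\item[(i)] If $U\subseteq V(H)\setminus A$ has $s$ vertices in each part, then $A\cup U$ is matchable in $H$ after deleting some row in $X$, some column in $Y$ and some symbol.
\item[(ii)] If $U\subseteq V(H_0)\setminus A'$ has two vertices in each part and $\|U\|\le R$, then $A'\cup U$ is matchable in $H_0$.
\end{itemize}
\end{thm}

\begin{proof}
Throughout, new choices avoid $F$ and everything already built. Choose $(c_1,c_2,c_3)$ and put $p=n^{-13\gamma}$. For $1\le r<s$, build an \emph{$r$-stage} as follows. Independently make each available vertex a tail, a head or a spare, with probability $p$ each. Give each tail a uniformly random label in $\{1,\dots,7r\}$. A unit $\{v,\pi(v)\}$ is \emph{active} if $v$ is a tail and $\pi(v)$ is a head. The active units are disjoint, and we sort them by type and label into $21r$ \emph{bins}. With high probability, $O(pn)$ vertices receive a role and every bin is nonempty.

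Fix six inputs and a collection of $7r'$ bins of each type, where $r'>r/30$. Lemma~\ref{l:merge} gives $\Omega(n)$ mergers on available vertices which, together with their symbols $z$, are disjoint apart from the inputs. Independently, each has probability $\Omega(p^{43})$ of having its units in $21$ different bins of the collection, with $z$ either $w_3$ or a spare. There are at most $n^62^{21r}$ choices of inputs and bins, and $s=o(p^{43}n)$. We may therefore fix an outcome in which such a merger exists for every choice.

List the units in each bin, and choose disjoint switchers for the triples through $c_1$, $c_2$ or $c_3$ that contain consecutive units. A bin together with its switchers is now matchable after deleting any one unit. The stage consists of all the bins and switchers, and it is balanced.

Suppose we are given $r+1$ uncovered vertices in each part, outside the stage and different from $c_1,c_2,c_3$. Put $j=\lfloor r/30\rfloor$. Perform $r-j$ mergers in succession, each using previously unused bins. Then uncover one unit from each of the $21j$ unused bins, and match the rest of the stage. This leaves $(j+1)+14j$ uncovered vertices in each part, so $r$ has been replaced by $15j\le r/2$. Starting at $r=s-1$, we reach $r=0$ after $O(\log n)$ stages, and the last three vertices are the outputs of a merger. These stages and $\{c_1,c_2,c_3\}$ form $A$, proving (i).

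For (ii), take $H=H_0$, with $X$ and $Y$ its whole parts. Choose a new triple $(c_1,c_2,c_3)$ and build a $1$-stage. Give each spare symbol $z$ of this stage a private triple $(x_z,y_z,z)$. Join two spare symbols if their difference has norm at most $4R$, and take a spanning tree of each component. Declare $\{x_z,y_z,z'\}$ \emph{virtual} whenever $z,z'$ are adjacent in a tree. Also, for each head symbol $w$ with $\|w-z\|\le2R$ for some spare $z$, choose one such $z$ and declare $\{x_z,y_z,w\}$ virtual. Choose disjoint sets $A_\tau$ from Lemma~\ref{l:realise} for all virtual $\tau$. Let $A'$ be the union of these sets, the private triples, the stage and $\{c_1,c_2,c_3\}$. Its size is $O(pnR)=O(n^{1-3\gamma})$. The sets $A_\tau$ allow us to use disjoint virtual sets as if they were triples.

Given $U$, perform a merger. It has $15$ triples, and its units sum to $21$ triples minus $7(c_1+c_2+c_3)$. Hence $\|w_1+w_2+w_3\|\le R+43$, and so $\|w_3-z\|\le2R$. If $z=w_3$ we are done. Otherwise the spare $z_0$ chosen for $w_3$ is joined to $z$ by a tree path $z_0,\dots,z_j=z$. Replace the private triples on this path by $\{x_{z_0},y_{z_0},w_3\}$, the sets $\{x_{z_i},y_{z_i},z_{i-1}\}$ for $1\le i\le j$, and $(w_1,w_2,z)$. Everything is now covered.
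\end{proof}

To cover the bulk of the vertices we use a special case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{thm}\label{t:EGJ}
Fix $0<\theta<1$ and let $\Delta$ be large. Consider a partial square with at most $\Delta^5$ triples and at most $\Delta$ through each vertex. Given at most $\Delta^5$ sets $E_j$ of triples, each of size at least $\Delta^{1+\theta}$, there is a matching $M$ with $|M\cap E_j|=(1\pm\Delta^{-\theta/450})|E_j|/\Delta$ for every $j$.
\end{thm}

\begin{lem}\label{l:nibble}
\begin{itemize}
\item[(i)] The triples of an $(n,\delta_0)$-dense partial square carry a probability distribution whose marginal on each part is uniform and whose values are at most $2/n^2$.
\item[(ii)] Let the triples of a partial square with parts of size at most $n$ have nonnegative weights $\omega(e)=O(1/n)$, with total at most $1$ at each vertex. Given at most four sets $E_j$ of weight $\Omega(n)$, there is a matching $M$ with $|M\cap E_j|=\omega(E_j)+o(s)$ for every $j$.
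\end{itemize}
\end{lem}

\begin{proof}
(i) Start with weight $n^{-2}$ on each triple. For $v\in V_i$, let $d(v)$ be $1/|V_i|$ minus the weight at $v$, and let $\lambda=\max|d(v)|$. Initially $\lambda\le3\delta_0/n$. The function $d$ has the same sum $D$ on each part. Add $(d(x)+d(y)+d(z))/n-2D/n^2$ to the weight of each triple $(x,y,z)$. Each weight changes by at most $5\lambda/n$, and the new value of $\lambda$ is at most $5\delta_0\lambda$. Iterate and take the limit.

(ii) Let $\omega\le C/n$. Keep each triple $e$ independently with probability $n\omega(e)/C$. By Chernoff's bound, with high probability all degrees are at most $\Delta=n/C+n^{2/3}$ and each $E_j$ retains $n\omega(E_j)/C+O(n^{4/3})$ triples. Theorem~\ref{t:EGJ} with $\theta=\frac12$ gives an error of $O(n^{1-1/900})=o(s)$.
\end{proof}

\section{Lengths of the same parity}\label{s:step}

We can now prove Theorem~\ref{t:step}. The absorber lets us keep the last row and column inside a given empty box, and parity will put the last symbol there too.

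\begin{proof}[Proof of Theorem~\ref{t:step}]
Let $T$ be a maximal partial transversal of length $\ell$, with empty box $(X,Y,Z)$ of size $k_0=n-\ell$. Let $k=n-\ell'$, so that $1\le k\le k_0$ and $k\equiv k_0\pmod2$. We seek a matching that leaves exactly $k$ vertices of each part uncovered, all in the box.

Each vertex of the box is in at most $2cn$ lone triples. So at most $6\sqrt c\,n$ other vertices are in more than $\sqrt c\,n$ lone triples. Let $T'$ consist of the triples of $T$ through these vertices. Form $H$ by deleting the vertices of $T'$ and all lone triples. Every triple of $H$ has zero or two vertices in the box. Let $H^0$ consist of the former. For $i=1,2,3$, let $H^i$ consist of those of the latter whose vertex outside the box is in $V_i$. Then $H$ is $(n,O(\sqrt c))$-dense, and each $H^j$ is $(\ell,O(\sqrt c))$-dense on its own vertices. Choose $c$ so that these error terms are less than $\delta_0/2$.

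If $k_0-k\le n/10$, delete $(k_0-k)/2$ triples of $T\setminus T'$ from $T$, and cover each freed vertex by a triple with two vertices in the box. Each time there are at least $n/3$ candidates, of which at most $n/5$ are blocked.

So let $k_0-k>n/10$. Apply Lemma~\ref{l:core} and Theorem~\ref{t:abs} to obtain $A$. Let the $i$th part of $H-A$ have $k_i$ vertices in the box and $\ell_i$ outside it, so that $n'=k_i+\ell_i$ is independent of $i$. Define
\[
t_i=\tfrac12(k_{i+1}+k_{i+2}-k_i-k+1)\quad(i=1,2,3),\qquad t_0=\ell_i-t_i.
\]
The value of $t_0$ is independent of $i$, and all four numbers are at least $n/30$. Weight $H^j-A$ by $t_j$ times the distribution in Lemma~\ref{l:nibble}(i). A vertex of $V_i$ receives weight $(k_i-k+1)/k_i$ if it is in the box, and weight $1$ otherwise. Also $\sum_jt_j=n'-k+1$.

Apply Lemma~\ref{l:nibble}(ii) and discard some triples. This gives a matching $M$ in $H-A$ of length $n'-k+1-s$ with at most $t_j$ triples in each $H^j$. In each part it leaves at least $k-1$ vertices of the box uncovered. Set aside $k-1$ of them in each part, and apply Theorem~\ref{t:abs}(i) to the other $3s$ uncovered vertices.

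Together with $M$ and $T'$, we get a matching that misses exactly the vertices set aside, a row in $X$, a column in $Y$ and a symbol $z$. It covers an even number of the $3k_0$ vertices of the box. If $z\notin Z$, that number would be $3k_0-3k+1$, which is odd. Hence $z\in Z$, as required.
\end{proof}

\section{Latin squares of order 3 modulo 4}\label{s:three}

This section is devoted to the following result.

\begin{thm}\label{t:three}
If $n\equiv3\pmod4$ is large, then every Latin square of order $n$ that achieves $(n+1)/2$ also achieves $(n+3)/2$.
\end{thm}

A \emph{hole} of a partial square is a pair of vertices, from different parts, that lies in no triple. Holes are of three \emph{kinds}, according to the two parts involved.

\begin{thm}\label{t:holes}
Let $N$ be large and even, and let $P$ be a partial square with parts of size $N$ and exactly $N^2-N+1$ triples. Then $P$ has a matching whose uncovered vertices are either
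\begin{itemize}
\item[(a)] a hole and a vertex of the third part that is in at least two triples, or
\item[(b)] three disjoint holes, one of each kind.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Put $N=(n+1)/2$, take an empty box of size $N-1$, and let $P$ consist of the triples disjoint from it. The holes of $P$ correspond to the lone triples, so there are $N-1$ of each kind and Theorem~\ref{t:holes} applies. A vertex in $d$ triples of $P$ is in $d-1$ triples that have two vertices in the box. Cover each uncovered hole by its lone triple. In case (a), cover the remaining vertex by a triple with two vertices in the box. The result has length $N+1$ and covers all vertices of $P$, so it is maximal.
\end{proof}

We now prove Theorem~\ref{t:holes}, using Section~\ref{s:abs} with $N$ in place of $n$. Let $h(v)$ be $N$ minus the number of triples through $v$. There are $N-1$ holes of each kind, so $h(u)+h(v)\le N$ for distinct $u,v$. Thus, if $v_0$ maximises $h$, every other vertex is in at least $N/2$ triples.

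Delete the vertices with $h>\sqrt N$ and apply Lemma~\ref{l:core}. This gives a robust $(N,\delta)$-dense $H_0\subseteq P$, where $\delta=2N^{-\beta}$. Its vertices are \emph{good}, and the others, at most $3\delta N$ in number, are \emph{bad}. Fix a triple $e_0=(c_1,c_2,c_3)$ of $H_0$. Call a set \emph{small} if it has size $O(N^{1-\beta/2})$.

An \emph{absorber} is a set $A\cup A'$ given by Theorem~\ref{t:abs} with $H=H_0$. Suppose that a balanced set of good vertices contains $A$ and has small complement. By Lemma~\ref{l:nibble} and Theorem~\ref{t:abs}(i), it is matchable in $H_0$ after deleting some three vertices.

A \emph{difference} is an expression $u-u'$, where $u,u'$ are good vertices of the same part.

\begin{lem}\label{l:shift}
Let $\xi$ be a sum of $l$ differences. For each part there is an injection $\phi$ into its good vertices, defined on all but at most $2l\delta N$ of them, such that $\|\xi+v-\phi(v)\|\le4l$.
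\end{lem}

\begin{proof}
By composition it suffices to treat $\xi=u-u'$. If $u,u'$ are in the given part, choose triples $\{u,w,a\}$ and $\{u',w,a'\}$ of $H_0$, and replace $\xi$ by $a'-a$ at a cost of $2$. With $u,u'$ in another part, define $\phi$ by requiring $\{u,v,w\}$ and $\{u',\phi(v),w\}$ to be triples of $H_0$ for some $w$.
\end{proof}

Put $r_j=100^j\log^2N$, and let $l$ be the largest integer with $r_l\le R$. Then $l=O(\log N)$ and $2^l\ge N^{1.4\gamma}$. The next two lemmas together prove Theorem~\ref{t:holes}.

\begin{lem}
If for each $0\le j<l$ some difference $\xi_j$ has $r_j<\|\xi_j\|\le10r_j$, then (a) holds.
\end{lem}

\begin{proof}
Choose a hole containing $v_0$. By symmetry, it consists of a column $y$ and a symbol $z$.

The $2^l$ subset sums $\eta$ of the $\xi_j$ have norm less than $R/2$, and any two differ by an element of norm greater than $r_0/2$. Let $\xi$ be a sum of two rows, a column and a symbol, all good. Apply Lemma~\ref{l:shift} to $\xi+\eta-e_0-c_1$ and the columns. The triples $(c_1,\phi(v),w)$ of $H_0$ give at least $N/2$ pairs $(v,w)$ with $\|\xi+\eta+v+w\|\le4l+18$. Different $\eta$ give different pairs. Hence $P$ has at least $N^{1+1.3\gamma}$ triples $(x,v,w)$ that avoid $y,z$ and have $v,w$ good and $\|\xi+v+w\|\le R$.

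By Theorem~\ref{t:EGJ}, some matching in $P-\{y,z\}$ has at least $N^{1.3\gamma}/2$ such triples for every $\xi$. Keep each of its triples with probability $N^{-1.1\gamma}$. We obtain a matching $M$ of length $O(N^{1-1.1\gamma})$ with at least one such triple for every $\xi$.

Choose an absorber $A\cup A'$ avoiding $M,y,z$. Extend $M$ greedily to cover all bad vertices other than $y,z$, avoiding the absorber and $y,z$. Set aside another good row $x_0$. The vertices outside $M$, $A'$ and $\{x_0,y,z\}$ can be matched except for a set $\tau$ of three. Remove from $M$ a triple $(x,v,w)$ belonging to $\xi=\tau+x_0$. By Theorem~\ref{t:abs}(ii), $A'\cup\tau\cup\{x_0,v,w\}$ is matchable. Only $x,y,z$ remain uncovered, and $x\ne v_0$.
\end{proof}

\begin{lem}
If for some $j<l$ no difference has norm in $(r_j,10r_j]$, then (a) or (b) holds.
\end{lem}

\begin{proof}
We first construct a group. Put $r=r_j$. By Lemma~\ref{l:shift}, a sum of at most ten differences is within norm $40$ of a single difference. So if its norm is at most $9r$, then its norm is at most $2r$. It follows that $\|\xi-\xi'\|\le2r$ is an equivalence relation on differences. Define the sum of two classes to be the class of any difference within $2r$ of the sum of their representatives. This is well defined and associative, since in each case the two results are within $8r$ of each other. We obtain a finite abelian group $G$.

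Give each good $v\in V_i$ the \emph{label} $f(v)=[v-c_i]\in G$, and extend $f$ additively to sets. A balanced set $\tau$ of three good vertices has $f(\tau)=0$ exactly when $\|\tau-e_0\|\le2r$. In particular, $f$ vanishes on the triples of $H_0$. Applying Theorem~\ref{t:abs}(ii) to two disjoint triples shows that $f(A')=0$. We deduce a zero-sum absorption property of the kind proved for group tables by M\"uyesser and Pokrovskiy~\cite{MP}.
\begin{itemize}
\item[$(*)$] A balanced set $W$ of good vertices is matchable if it has small complement, contains an absorber and satisfies $f(W)=0$.
\end{itemize}
Indeed, match $W\setminus A'$ except for a set $\tau$ of three vertices. Then $f(\tau)=0$, so Theorem~\ref{t:abs}(ii) applies to the union of $\tau$ and one triple of the matching.

Let $n_i(a)$ count the good vertices of $V_i$ with label $a$, and put $q=N/|G|$. For $g\in G$, Lemma~\ref{l:shift} gives an injection $\phi$ with $f(\phi(v))=f(v)+g$. Hence $\sum_a|n_i(a+g)-n_i(a)|\le4\delta N$. Averaging over $g$ gives
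\begin{equation}\label{e:equi}
\sum_{a\in G}|n_i(a)-q|\le5\delta N.
\end{equation}
In particular $q\ge1-5\delta$. The \emph{value} of a pair $\{a,b\}$ of good vertices from different parts is $-f(a)-f(b)$. If $\{v,a,b\}$ is a triple of $P$, we also call this its value \emph{at $v$}. By \eqref{e:equi}, two facts survive the deletion of any small set. All but $o(|G|)$ elements of $G$ occur as labels in each part, and each element is the value of at least $(1-o(1))qN$ pairs from any two parts.

Assume that (a) fails, and put $\eps=10^{-4}$. What we prove below for rows applies equally to the other parts. A \emph{setting} is a column--symbol hole together with a small matching $M$ that avoids the hole and covers all other bad vertices. Its \emph{residue} is $f(W)$, where $W$ is the set of vertices outside the hole and $M$. By $(*)$ we have:
\begin{itemize}
\item[$(\dagger)$] If $W$ contains an absorber, then the residue is not the label of any row of $W$ outside that absorber.
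\end{itemize}

\emph{Claim 1. Every vertex has $h(v)\le\eps N$.}

Otherwise $h(v_0)>\eps N$, where we may take $v_0$ to be a column. Choose an absorber avoiding $v_0$, and then greedily a matching $M$ that avoids both and covers the other bad vertices. At least $\eps N/2$ good symbols outside $M$ and the absorber form holes with $v_0$. By \eqref{e:equi}, these holes give at least $\eps|G|/3$ different residues. The rows of $W$ do not depend on the hole, so $(\dagger)$ allows only $o(|G|)$ residues. This proves the claim.

For each part, fix a setting and an absorber in its set $W$, with exactly one bad vertex in each triple of $M$. Let $\Phi_0$ be the small set of vertices in these holes, matchings and absorbers. It contains all bad vertices. By $(\dagger)$ we have $|G|\to\infty$, so each label is carried by $o(N)$ vertices.

\emph{Claim 2. At most $\eps N$ different values occur at any vertex.}

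At a good vertex $v$, all but at most $\delta N$ triples have value $f(v)$. If a bad row has more than $\eps N$ values, then varying the triple of $M$ through it gives at least $\eps N/2$ residues without changing the rows of $W$. This contradicts $(\dagger)$.

\emph{Claim 3. For each $g\in G$, the column--symbol pairs of value $g$ that avoid $\Phi_0$ lie in at most $\eps N$ rows.}

Otherwise choose at least $\eps N/2$ of the corresponding triples, in distinct rows $x\notin\Phi_0$ with $f(x)\ne g$. Adding one of them to $M$ changes the residue $d$ to $d+g-f(x)$. For all but $o(N)$ of the rows $x$, this is the label of a row outside $\Phi_0$. By $(\dagger)$ that row must be $x$, so $2f(x)=d+g$. Now put one of the chosen triples into $M$ permanently, changing $d$ to some $d'\ne d$, and discard the $o(N)$ chosen triples that meet it. The same argument gives $2f(x)=d'+g$ for all but $o(N)$ of the rows, a contradiction.

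Claim 3 has the following consequence.
\begin{itemize}
\item[$(\ddagger)$] Let $\Phi\supseteq\Phi_0$ be small and $g\in G$. Among the column--symbol pairs of value $g$ that avoid $\Phi$, at least $(1-2\eps)qN$ are holes or lie in the same row as another such pair.
\end{itemize}
An \emph{option} consists of four triples through one vertex, its \emph{centre}, whose other vertices are good, such that two have one value at the centre and two have a different value.

\emph{Claim 4. There is no option.}

Suppose there is one. We build disjoint options $O_1,\dots,O_j$ so that the set $S$ of sums, formed by taking one value from each, has $|S|\ge j+1$. Alongside them we keep two absorbers and one hole of each kind, all disjoint from each other and from the options. When passing from $j$ to $j+1$, the holes can be chosen afresh if $j<4$, by Claim 1. The absorbers can be chosen afresh if $j<N^{1-2\gamma}$, by Theorem~\ref{t:abs}. From these respective thresholds on, the holes and the absorbers are \emph{protected}, meaning that the new option must avoid them.

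Let $1\le j\le\lceil N^{1-\beta/2}\rceil$. By symmetry, at most $j/3$ centres are rows. For each bad vertex $v$ that is not a centre, use Claims 1 and 2 to choose two triples with the same value at $v$, whose other vertices are good and otherwise unused. For this step, call that value $f(v)$. Form settings from the column--symbol hole, one triple from each option, and one chosen triple for each remaining bad vertex. Their residues form a translate $S'$ of $S$.

No row $x$ other than a centre has $f(x)\in S'$. For if $x$ is good, then the duplicate triples and absorbers let us obtain the residue $f(x)$ while avoiding $x$, contrary to $(\dagger)$. If $x$ is bad, then dropping its triple and applying $(*)$ gives (a).

By \eqref{e:equi}, it follows that $|S|\le j/3+O(\delta N)$. This is a contradiction when $j=\lceil N^{1-\beta/2}\rceil$, so it suffices to find $O_{j+1}$ for every smaller $j$.

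Let $\Phi$ consist of $\Phi_0$ and all vertices chosen so far. By $(\ddagger)$, at least
\[
\big((1-3\eps)(j+1)-1\big)N
\]
triples have their column and symbol outside $\Phi$, have a value in $S'$ at their row, and share their row and value with another such triple. The centres account for at most $jN/3$ of them. A good row that is not a centre accounts for at most $\delta N$, and the options and protected absorbers contain at most $10j$ such rows. The rows of the holes account for at most $2N$. The quantity $(1-3\eps)(j+1)-1-j/3-10j\delta$ is positive for $j\ge1$ and exceeds $2$ for $j\ge4$.

Hence some row $x$, outside the options and the protected sets, has two of these triples with a common value $g\in S'$. Together with two triples of value $f(x)\notin S'$, they give a new option that avoids the earlier options and the protected sets. As $S'$ is not invariant under adding $f(x)-g$, the set $S$ grows. This proves Claim 4.

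By Claims 1, 2 and 4, every vertex $v$ has exactly one repeated value, and this value occurs at least $(1-3\eps)N$ times. Denote it by $f(v)$, which agrees with the label when $v$ is good. The argument about $S'$ in Claim 4, used with no options, shows that some $d_1\in G$ is not in $f(V_1)$. By $(\ddagger)$, any such element is the value of at least $(1-2\eps)qN$ column--symbol holes. As there are only $N-1$ such holes, $d_1$ is unique and $q<1.1$.

Now \eqref{e:equi} shows that all but $o(N)$ good vertices have a label shared with no other good vertex of their part. Among these vertices, at most $N$ column--symbol pairs have any given value. Two rows with equal $f$ would give at least $2(1-4\eps)N$ such pairs. So $f$ is injective on $V_1$.

Thus $f$ maps each $V_i$ bijectively onto some $G\setminus\{d_i\}$. The order $|G|=N+1$ is odd, so the elements of $G$ sum to $0$, and the sum of $f$ over $V_i$ is $-d_i$. Choose three disjoint holes, where the hole that misses $V_i$ has value $d_i$. Choose an absorber avoiding them. Then cover each bad vertex $v$ by a triple of value $f(v)$, keeping all these sets disjoint. The set $W$ of vertices outside the holes and these triples has $f(W)=0$. By $(*)$, conclusion (b) holds.
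\end{proof}

\section{Realising the other missing lengths}\label{s:constr}

By Theorem~\ref{t:step}, only a few lengths need to be checked in each of the remaining constructions.

\begin{thm}\label{t:zero}
For large $n\equiv0\pmod4$, some near-omniversal square of order $n$ has missing length $n/2+1$.
\end{thm}

\begin{proof}
Put $n=2m$. Let $G=\Z_2^2\times\Z_{n/4}$ and let $\iota$ be a nonzero element of the factor $\Z_2^2$. In the table of $G$, any row coset and column coset of $\langle\iota\rangle$ span a $2\times2$ subsquare. To \emph{turn} it is to add $\iota$ to its four symbols. By~\cite[Theorem~2.3]{EMW}, turning the subsquare on $\langle\iota\rangle\times\langle\iota\rangle$ gives an omniversal square. Fix maximal partial transversals $T_0,T_1,T_2$ of this square, of lengths $m$, $m+3$ and $n$.

An \emph{octant} is an empty box of the group table made of three cosets of a subgroup $H$ of index $2$. After at most four turns, every empty box of size at least $m-3$ lies in an octant. To see this, apply Lemma~\ref{l:kneser} without the altered rows, and note that an altered row in the wrong coset would be in $m-O(1)$ triples inside the box.

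If $\iota\in H$, then even after turns every triple has zero or two vertices in the octant. A partial transversal whose uncovered vertices lie in it then has length congruent to $m$ modulo $2$. If $\iota\notin H$, then each turned subsquare puts a triple inside the octant. So the octant of $T_0$ is of the first type and that of $T_1$ is of the second.

The box of $T_1$ omits three rows and three columns of its octant. It therefore avoids two row cosets and one column coset of $\langle\iota\rangle$, all different from $\langle\iota\rangle$. Turn one subsquare in each of these. Choose them to contain no triple of $T_0,T_1,T_2$, and so that the four turned subsquares have disjoint vertex sets. Each choice excludes only $O(1)$ of the $m$ possibilities.

All three partial transversals remain maximal. A maximal partial transversal of length $m+1$ would leave a box of size $m-1$ in an octant of the second type. That is impossible, because three omitted vertices cannot meet four disjoint triples. Theorem~\ref{t:step} supplies all other lengths.
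\end{proof}

\begin{thm}\label{t:one}
For large $n\equiv1\pmod4$, some near-omniversal square of order $n$ has missing length $(n+3)/2$.
\end{thm}

\begin{proof}
Put $n=2m+1$ and $g=(m+2)/2$. Let $P$ have as parts three copies $X',Y',Z'$ of $\Z_{m+2}\setminus\{0\}$, and as triples the solutions of $x+y+z=g$. Its holes are the pairs with sum $g$. Those of each kind form $m$ disjoint pairs, which avoid the vertices $g$.

The cyclic square defined by $x+y+z=g$ on all of $\Z_{m+2}$ has a partial transversal of length $m+1$, by Hall's theorem. Translate it to miss row $0$ and column $0$. Its missing symbol $z$ satisfies $3g-z=(m+1)g$, so $z=0$. Thus $P$ has a matching $T$ covering all its vertices.

Complete each hole to a \emph{hole triple} using a new vertex. This gives sets $X,Y,Z$ of $m$ new rows, columns and symbols. Take a Latin square $L_1$ with parts $X'$, $Y\cup\{\infty\}$ and $Z\cup\{\infty\}$. We require it to contain $(g,\infty,\infty)$, and to contain $(x,y,\infty)$ or $(x,\infty,z)$ whenever $x$ is in a hole triple with $y\in Y$ or $z\in Z$. Define $L_2$ and $L_3$ in the same way for $Y'$ and $Z'$. Then $P$, the hole triples and the triples of the $L_i$ without $\infty$ form a Latin square $L$ of order $n$, with empty box $(X,Y,Z)$.

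We choose the $L_i$ so that $L$ has a transversal. Pick $m/2$ triples of $T$ that avoid the vertices $g$. Let $L_1$ be a relabelled table of $\Z_{m+1}$. It has a transversal through $(g,\infty,\infty)$, which matches the picked rows with halves $Y_1\subset Y$ and $Z_1\subset Z$. Fix a half $X_1\subset X$. It suffices that $L_2$ matches the picked columns with $X_1$ and $Z\setminus Z_1$, and that $L_3$ matches the picked symbols with $X\setminus X_1$ and $Y\setminus Y_1$.

We construct $L_3$; the case of $L_2$ is symmetric. Pair up the required rows and columns, and place the picked symbols in the resulting $m/2$ cells, consistently with the prescribed row and column $\infty$. The marriage theorem permits this, as each cell excludes at most two symbols and each symbol at most two cells. In the $(m/2+1)\times(m/2+1)$ subarray on these lines and $\infty$, put each absent symbol in an empty cell and fill the other cells greedily. Ryser's theorem~\cite{Rys} says that an $r\times r$ Latin array on $N$ symbols extends to a Latin square of order $N$ if each symbol occurs at least $2r-N$ times. Here $2r-N=1$. So the subarray extends, and we order the added lines to agree with row and column $\infty$.

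The square $L$ achieves $m+1$ through $T$. To achieve $m+4$, delete the two triples of $T$ that meet a given hole and add its hole triple. Then greedily cover the other four freed vertices by triples with two new vertices. By Theorem~\ref{t:step}, it only remains to exclude $m+2$.

Take an empty box of size $m-1$, with $a,b,c$ vertices in $X',Y,Z$ respectively. Each of its vertices is in three lone triples. So if one of $a,b,c$ is positive, then considering $L_1$ shows that the other two have sum between $m-4$ and $m+1$. If all three are positive, each is $m/2+O(1)$, contrary to Lemma~\ref{l:kneser} in $\Z_{m+1}$. Hence either all vanish, or one vanishes and the others are at least $m-4$.

It follows that the box contains all but $O(1)$ vertices of one of
\[
(X,Y,Z),\quad(X,Y',Z'),\quad(X',Y,Z'),\quad(X',Y',Z).
\]
Each of the last three contains $m$ disjoint hole triples, so it must be the first. Every vertex of $P$ is in at least $m-1$ triples with two new vertices, so the box lies entirely within $(X,Y,Z)$.

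A maximal partial transversal of length $m+2$ therefore covers all vertices of $P$ and one new vertex in each part. So the vertices of $P$ are partitioned either into $m-1$ triples and three holes, or into $m$ triples, one hole and one vertex $v$. Their sum is $3g=g$. The first partition gives the sum $(m+2)g=0$, and the second gives $g+v$ with $v\ne0$. Both are impossible.
\end{proof}

\begin{thm}\label{t:two}
For large $n\equiv2\pmod4$, some near-omniversal square of order $n$ has missing length $n$.
\end{thm}

\begin{proof}
Put $n=4k+2$ and $K=k+1$. Let $Q=L(K,\{0\},B)$, where $B$ has a transversal, so that $Q$ has one too. Take two copies of each part of $Q$, indexed by $\Z_2$. Form $L$ by placing a copy of $Q$ on row class $i$, column class $j$ and symbol class $i+j$, for all $i,j\in\Z_2$. Each of the four copies may be relabelled in any way that keeps inner vertices inner. A transversal of one copy shows that $L$ achieves $n/2$. By Theorem~\ref{t:known}, $L$ has no transversal.

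Let $u_0=\lceil K/2\rceil$ and $u_1=\lfloor K/2\rfloor$. Write $k=a_{i0}+a_{i1}$ with $a_{ij}\in\{u_i-1,u_i\}$. In $Q$, use column $d$ with symbol $2d$, either for $0\le d<u_i$ or for $1\le d\le u_i$. This gives a partial transversal with $u_i$ outer columns, $u_i$ outer symbols and $a_{ij}$ inner rows. Relabel the four copies so that their partial transversals are disjoint. They then cover all inner rows, outer columns and outer symbols of $L$. So $L$ achieves $2K=n/2+1$, and Theorem~\ref{t:step} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mu}]
By Theorem~\ref{t:step}, a missing length $\mu<n$ is $\lceil n/2\rceil$ or $\lceil n/2\rceil+1$. The first occurs by Theorems~\ref{t:known} and~\ref{t:min}. The second occurs for $n\equiv0,1\pmod4$ by Theorems~\ref{t:zero} and~\ref{t:one}. It is excluded for $n\equiv2\pmod4$ by Theorem~\ref{t:known}, and for $n\equiv3\pmod4$ by Theorem~\ref{t:three}. The last statement is Theorem~\ref{t:two}.
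\end{proof}

\section{Concluding remarks}

For large $n\equiv2\pmod4$, the possible missing lengths are exactly $n/2$ and $n$. For the other large orders, one question remains: must a Latin square that achieves $\lceil n/2\rceil$ and $\lceil n/2\rceil+1$ have a transversal? For odd $n$ this is a special case of Ryser's conjecture. For $4\mid n$ we expect a positive answer when $n$ is large, although~\cite{EMW} gives a counterexample of order $8$.

We have made no attempt to optimise $c$ or the threshold on $n$ in Theorem~\ref{t:step}. The best value of $c$ would be of interest, particularly in comparison with the threshold $3n/5$ found for group tables in~\cite{EMW}.

\end{document}
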